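\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\l{\lambda}
\def\lt{\tilde\lambda}
\def\L{\Lambda}
\def\Lt{\tilde\Lambda}
\def\ad{{\dot\alpha}}
\def\CC{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\cJ{\mathcal{J}}
\def\Pb{\bar P}
\newcommand{\ab}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Tree Amplitudes as the Only Local Closed Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Zhang showed that tree amplitudes of ${\cal N}=4$ SYM are $d\log$ forms on the space of spinor variables. We prove a converse, under a hypothesis weaker than the $d\log$ property. Ordinary superconformal symmetry says that the form is closed. For all $n$ and $k$, the color-ordered tree form is, up to scale, the only closed supersymmetric form with at most simple poles, all in planar channels. We assume neither factorization, nor dual conformal symmetry, nor any behavior at large momenta. If simple poles are allowed in every channel, the solutions for $3\le k\le n-3$ are exactly the constant combinations of the $(n-2)!$ Kleiss--Kuijf amplitudes, so the Jacobi identity of color is a consequence as well. The MHV and $\overline{\rm MHV}$ sectors have further solutions, which we list and which the $d\log$ condition removes. The proof rests on two facts: closedness forces residues to factorize, and outside the two extreme sectors a nonzero solution must have a multi-particle pole.
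\end{abstract}

\section{Introduction}\label{sec1}

Our starting point is the observation of He and Zhang~\cite{HZ} that a massless amplitude in four dimensions can be read as a differential form in spinor variables. Following a similar construction in momentum twistor space~\cite{AHTT}, they replaced the Grassmann variables of non-chiral superspace by $d\l$ and $d\lt$. The $n$-point N$^{k-2}$MHV tree amplitude of ${\cal N}=4$ super-Yang--Mills theory (SYM) then becomes a form $\Omega_{n,k}$ of degree $2n-4$, and their main result is that this is a sum of $d\log$ forms. They specified it by its factorization residues and by a twistor-string pushforward, and asked for an intrinsic definition.

Much has since been learned about the geometry behind this form. The momentum amplituhedron was introduced in~\cite{DFLP}, related to the Kleiss--Kuijf relations in~\cite{DFLM} and to the twistor-string map in~\cite{HKZ}, and its BCFW tiling was proved in~\cite{Gal}. These works start from a chosen ordering and a positive region, and construct the form from them.

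A separate line of work asks which properties single out an amplitude. Korchemsky and Sokatchev~\cite{KS} showed that ordinary and dual superconformal symmetry together fix the MHV amplitude, and that cancellation of spurious poles fixes the NMHV amplitude among combinations of $R$-invariants. Yangian invariants were analyzed in~\cite{DF,KS2}. Bargheer et al.~\cite{BBGLM} added collinear terms to the generators, which relate different multiplicities, and argued that with Yangian symmetry this determines all trees. In general dimension, gauge invariance and power counting fix gluon amplitudes and imply unitarity~\cite{AHRT,Rod}, and it was conjectured in~\cite{AHRT} that allowing all channels leaves $(n-2)!$ solutions. Recent bootstraps of maximally supersymmetric amplitudes, such as~\cite{Sung}, take factorization as an input.

In view of these results one may ask how much follows from ordinary superconformal symmetry alone, at a single value of $n$, once the positions and orders of the poles are given. We show that the whole tree amplitude does. The idea that unitarity can be an output is taken from~\cite{AHRT}, but our hypotheses and method are different. Compared with~\cite{KS}, we treat every $k$, use no ansatz, and drop dual superconformal symmetry. This last point is what allows us to treat all orderings at once.

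In sec.~\ref{sec2} we describe superconformal invariants as closed forms and state the theorem. In sec.~\ref{sec3} we show that residues of closed forms factorize. In sec.~\ref{sec4} we exclude forms that have only two-particle poles. In sec.~\ref{sec5} we assemble the residues into a color structure and finish the proof. Sec.~\ref{sec6} lists open questions, and the appendix contains the elementary facts about poles that we use.

\section{Superconformal invariants as closed forms on $\Gamma_n$}\label{sec2}

We work over $\CC$ with $n\ge4$. Let $\Gamma_n$ be the space of pairs of $2\times n$ matrices $\L=(\l_i)$, $\Lt=(\lt_i)$, both of rank two, with $\sum_i\l_i\lt_i=0$. The same letters denote the row spans, so $\L\subset\Lt^\perp$. The quotient by $GL(2)\times GL(2)$ is the flag variety $X_n=Fl(2,n-2;n)$, see {\it e.g.}~\cite{EPS}, and we identify forms on $X_n$ with their pullbacks to $\Gamma_n$. The little groups form a torus $T$ acting on $X_n$. Parity exchanges $\L$ and $\Lt$.

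The cotangent space of $X_n$ is spanned by $v\cdot d\lt^{\ad}$ with $v\in\Lt^\perp$ and $u\cdot d\l^\alpha$ with $u\in\L^\perp$. The only relations are
\begin{equation}
\theta^{\alpha\ad}:=\l^\alpha\cdot d\lt^{\ad}=-\lt^{\ad}\cdot d\l^\alpha\,.
\end{equation}
These four 1-forms are called $dq$ in~\cite{HZ}, and $\theta^4$ denotes their product. For a $k$-plane $C$ with $\L\subset C\subset\Lt^\perp$ put
\begin{equation}
\Theta_C=\theta^4\wedge\bigwedge_{v}(v\cdot d\lt)^2\wedge\bigwedge_{u}(u\cdot d\l)^2\,,
\end{equation}
where $v$ runs over a basis of $C/\L$ and $u$ over a basis of $C^\perp/\Lt$. The $\Theta_C$ span a homogeneous bundle $E_k$ of $(2n-4)$-forms, for $2\le k\le n-2$. A rational section of $E_k$ will be called a form of \emph{type $k$}. Parity exchanges types $k$ and $n-k$. By writing $d\theta^{\alpha\ad}=\sum_i d\l_i^\alpha\wedge d\lt_i^{\ad}$ in a basis of $\CC^n$ adapted to $C$, we see that
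\begin{equation}\label{prim}
\theta\wedge\phi=0\,,\qquad d\theta\wedge\phi=0\qquad\text{for all }\phi\in E_k\,.
\end{equation}

\paragraph{Supersymmetry and R-symmetry.}
Let $M=\Lt^\perp/\L$, with dual $M^*=\L^\perp/\Lt$. Forms modulo $\theta$ make up the exterior algebra of $(M\otimes\CC^2)\oplus(M^*\otimes\CC^2)$. The Hodge star on the second summand, which is the half Fourier transform to chiral superspace, identifies this algebra with $\bigwedge(M\otimes\CC^4)$. Wedging with $v\cdot d\lt$ becomes multiplication by $v$ in two directions of $\CC^4$, and wedging with $u\cdot d\l$ becomes contraction with $u$ in the other two.

By skew Howe duality~\cite{Howe}, the $SL(4)$ invariants of $\bigwedge(M\otimes\CC^4)$ occur in degrees $4j$ and form one irreducible $GL(M)$ module in each such degree. They are therefore spanned by the volume elements of $N\otimes\CC^4$, for $j$-planes $N\subset M$. Taking $N=C/\L$ gives
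\begin{equation}\label{Ek}
E_k=\theta^4\wedge\Big(\textstyle\bigwedge^{4(k-2)}(M\otimes\CC^4)\Big)^{SL(4)}.
\end{equation}
This is the general solution of the supersymmetry and R-symmetry Ward identities found in~\cite{EFK}.

We need one consequence of \eqref{Ek}. Let $\phi\in E_k$, let $\mu,\tilde\mu$ be nonzero spinors, and let $v\in M$, $u\in M^*$ satisfy $u\cdot v=0$. Then
\begin{equation}\label{symbol}
\big(\tilde\mu_{\ad}\,v\cdot d\lt^{\ad}+\mu_\alpha\,u\cdot d\l^\alpha\big)\wedge\phi=0
\quad\Longrightarrow\quad
\phi\in{\rm span}\{\Theta_C:\ v\in C,\ u\in C^\perp\}\,.
\end{equation}
Indeed, the two terms change the degree in $\bigwedge(M\otimes\CC^4)$ in opposite directions, so each annihilates $\phi$. By $SL(4)$ invariance, multiplication by $v$ and contraction with $u$ annihilate it in all four directions of $\CC^4$. If $u,v\neq0$, it is thus the volume element of $v\otimes\CC^4$ times an invariant of $\bigwedge((u^\perp/v)\otimes\CC^4)$, which gives \eqref{symbol}. If $v=0$ it is simply an invariant of $\bigwedge(u^\perp\otimes\CC^4)$, and $u=0$ is the parity conjugate.

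\paragraph{Closedness.}
In the dictionary of~\cite{HZ}, a superamplitude is $\delta^4(p)\,(dp)^4\wedge\Omega$, where $p$ is the total momentum. The factor $\delta^4(p)(dp)^4$ is the current of integration over $\Gamma_n$ and commutes with $d$. The operator $d=\sum_i(d\l_i\,\partial_{\l_i}+d\lt_i\,\partial_{\lt_i})$ is a special supercharge $S$ plus a special supercharge $\bar S$, as one reads off from the standard generators~\cite{Witten,Huang}.

These two change the chiral Grassmann degree in opposite directions, and their $SL(4)$ images span all the $S$ and $\bar S$. So a form of type $k$ is closed exactly when the superamplitude is annihilated by all supercharges. Conversely, a closed form on $\Gamma_n$ with values in $E_k$ descends to $X_n$, because it has no components along the fibers. Hence \emph{rational superconformal invariants of $n$ vector multiplets, of Grassmann degree $4k$, are the same as closed $T$-invariant forms of type $k$}. Contact terms supported on the poles are not considered.

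\subsection{Local forms and Yang--Mills forms}

Write $p_I=\sum_{i\in I}\l_i\lt_i$ and $s_I=\det p_I$. The \emph{physical divisors} of $X_n$ are the two-particle divisors $\ab{ij}=0$ and $[ij]=0$, and the multi-particle divisors $s_I=0$ with $3\le|I|\le n-3$. For $n=4$ these are just the six divisors $\ab{ij}=0$ of $X_4=G(2,4)$. A divisor is \emph{planar} if its label is a cyclic interval of $(1,\ldots,n)$. We study
\begin{equation}
\cS_{n,k}=\left\{\begin{array}{c}\text{closed $T$-invariant forms of type $k$ with at most}\\ \text{simple poles on physical divisors and no other poles}\end{array}\right\}.
\end{equation}
Nothing is assumed about which poles may occur together.

Each color-ordered tree form $\Omega_{n,k}(\sigma)$ lies in $\cS_{n,k}$, and we call their span $\cY_{n,k}$. It is convenient to describe it through color factors~\cite{KK,DDM}. Let $\cJ_n$ be the space of functions $c$ on cubic trees with $n$ labeled legs and oriented vertices that are antisymmetric at each vertex and obey the Jacobi identity. For any two legs $a,b$, the values on the $(n-2)!$ half-ladders $(a,\sigma,b)$ can be chosen freely and determine $c$. The form
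\begin{equation}
\Omega_{n,k}[c]=\sum_{\sigma}c(a,\sigma,b)\,\Omega_{n,k}(a,\sigma,b)
\end{equation}
does not depend on $a,b$, and these forms exhaust $\cY_{n,k}$.

\paragraph{Theorem.}
\emph{Let $n\ge4$ and $2\le k\le n-2$.}
\begin{itemize}
\item[(i)] \emph{If $3\le k\le n-3$, then $\cS_{n,k}=\cY_{n,k}$, and this space has dimension $(n-2)!$.}
\item[(ii)] \emph{For every $k$, an element of $\cS_{n,k}$ with only planar poles is a constant multiple of $\Omega_{n,k}(1,\ldots,n)$.}
\item[(iii)] \emph{For every $k$, an element of $\cS_{n,k}$ that is a constant linear combination of products of $d\log$'s of rational functions lies in $\cY_{n,k}$.}
\end{itemize}
The space $\cS_{n,2}$ is given in \eqref{MHV} below. It is larger than $\cY_{n,2}$ for $n\ge6$, so the range of $k$ in (i) cannot be extended.

\section{Residues of closed forms}\label{sec3}

Let $\Omega$ be a closed form of type $k$ with a simple pole at $f=0$, and let $\phi=(f\Omega)|_{f=0}\in E_k$ be its polar part. Since $df\wedge(f\Omega)=f\,d(f\Omega)$, we have $df\wedge\phi=0$. Hence $\phi=df\wedge\rho$, where the residue $\rho$ is a closed form on the divisor. Wherever $df\neq0$, the poles of $\rho$ are bounded by the remaining denominators of $\Omega$. We now apply \eqref{symbol} to $\phi$.

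\paragraph{Two-particle poles.}
Let $n\ge5$, and let $\Omega$ be closed, $T$-invariant and of type $k$, with a simple pole at $\ab{ij}=0$. On this divisor write $\l_j=z\l_i$, and merge $i,j$ into one leg with $\l_P=\l_i$ and $\lt_P=\lt_i+z\lt_j$. This defines a map $\pi$ to $X_{n-1}$. The fibers of $(z,\pi)$ are parametrized by $\lt_j$. We claim that
\begin{equation}\label{col}
\rho=d\log z\wedge\pi^*\Omega'\,,
\end{equation}
with $\Omega'$ closed, $T$-invariant and of type $k$. We write $\Omega'=\Res_{\ab{ij}}\Omega$.

To see this, let $u\in\L^\perp$ have $u_i=-z$, $u_j=1$ and no other entries. It is nonzero in $M^*$ at a generic point. Then $d\ab{ij}=\ab{\l_i,u\cdot d\l}$, so by \eqref{symbol} the polar part is a combination of $\Theta_C$ with $C\subset u^\perp\cong\CC^{n-1}$. Each of these contains $(u\cdot d\l)^2$, which contributes $d\ab{ij}\wedge dz$. Modulo $dz$, the other factors are those of $\Theta_C$ on $X_{n-1}$. Thus $\rho$ takes values in $dz\wedge\pi^*E_k$.

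A closed form with no components along the connected fibers of a submersion is pulled back from the base, so $\rho$ is pulled back by $(z,\pi)$. The little group of $j$ rescales $z$ and preserves $\pi$, and this gives \eqref{col}.

In particular $\rho$ has no pole along $[ij]$, $[ib]$ or $[jb]$, because these vary along the fibers. If $n\ge6$ and $\Omega$ has only physical poles, of any order, then so does $\Omega'$. The pole orders obey (see the appendix)
\begin{equation}\label{orders}
\ord_{\ab{Pb}}\Omega'\le\ord_{\ab{ib}}\Omega+\ord_{\ab{jb}}\Omega+\ord_{s_{ijb}}\Omega\,,\qquad
\ord_{[Pb]}\Omega'\le\ord_{s_{ijb}}\Omega\,,
\end{equation}
where $\ord$ is zero in the absence of a pole. On any other physical divisor, the order is at most that of $\Omega$ on the corresponding divisor of $X_n$. Parity gives the same statements for $\Res_{[ij]}$, which lowers $k$ by one.

Note that \eqref{orders} allows multiple poles. Two-particle residues can therefore leave the spaces $\cS$, and our induction will be built on multi-particle residues instead.

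\subsection{Multi-particle poles}

Let $\Omega\in\cS_{n,k}$ and $3\le|I|\le n-3$. Put $L=I\cup\{P\}$ and $R=I^c\cup\{\Pb\}$. Let $Y\subset\Gamma_L\times\Gamma_R$ be defined by $\l_{\Pb}=\l_P\neq0$ and $\lt_{\Pb}=-\lt_P\ne0$. Forgetting the internal legs maps $Y$ onto a dense open part of the divisor $s_I=0$. The map $Y\to X_L\times X_R$ is a submersion with connected fibers, and it misses only a set of codimension two. Let $e$ generate the little group of the internal line, acting on $P$ and $\Pb$ together. We claim that on $Y$
\begin{equation}\label{fact}
\rho=\iota_e\,\Xi_I\,,\qquad \Xi_I=\sum_{k_L+k_R=k+1}\Xi_{I,k_L}\,,\qquad \Xi_{I,k_L}\in\cS_{L,k_L}\otimes\cS_{R,k_R}\,.
\end{equation}
Contraction with $e$ is the usual state sum, that is, integration over the internal spinors modulo $GL(1)$. So \eqref{fact} says that the residue factorizes. We prove it in four steps.

\paragraph{The residue at a point.}
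Choose frames in which $\l_P$ and $\lt_P$ are proportional to $(1,0)$. For $i\in I$ let $v_i$ and $u_i$ be the second components of $\l_i$ and $\lt_i$, and set $v_i=u_i=0$ on $I^c$. Momentum conservation in $L$ gives $v\in\Lt^\perp$, $u\in\L^\perp$ and $u\cdot v=0$. They are nonzero in $M$ and $M^*$, because $\L$ and $\Lt$ have rank two on both $I$ and $I^c$. Since $ds_I\propto v\cdot d\lt^{2}+u\cdot d\l^2$, eq.~\eqref{symbol} gives
\begin{equation}
\phi=\theta^4\wedge(v\cdot d\lt)^2\wedge(u\cdot d\l)^2\wedge\chi\,,
\end{equation}
where $\chi$ is an $SL(4)$ invariant of degree $4(k-3)$ built on $u^\perp/v$.

The vectors of $\Lt^\perp$ supported on $I$, modulo $v$, represent $M_L$. Those supported on $I^c$ represent $M_R$ in the same way, and $u^\perp/v=M_L\oplus M_R$. We use these representatives, and the analogous ones for the duals. Then $\chi$ is built from covectors on $X_L$ and $X_R$, and $\iota_e\chi=0$.

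At our point of $Y$ we have $\theta=\theta_L+\theta_R$, $v\cdot d\lt^{\ad}=\theta_L^{2\ad}$ and $u\cdot d\l^\alpha=-\theta_L^{\alpha2}$. Removing $ds_I$ from $\phi$ therefore leaves a multiple of $\theta_L^{12}\theta_L^{21}\theta_L^{22}\wedge\theta^4\wedge\chi$. Moreover $\iota_e\theta=0$, and $\iota_e\theta_L\propto\l_P\lt_P$ has only a $11$ component. After rescaling $\chi$ we get
\begin{equation}
\rho=\iota_e\Xi\,,\qquad \Xi=\theta_L^4\wedge\theta_R^4\wedge\chi\,.
\end{equation}

\paragraph{Descent.}
This expression has no components along the fibers of $Y\to X_L\times X_R$. As $\rho$ is closed, it is pulled back from $X_L\times X_R$. Choose locally on $X_L$ a combination $\vartheta$ of the $\theta_L$ with $\iota_e\vartheta=1$. From $\vartheta\wedge\Xi=0$ we get $\Xi=\vartheta\wedge\rho$. So $\Xi$ is also a form on $X_L\times X_R$, with the same poles as $\rho$. It is the only form divisible by $\theta_L^4$ with $\iota_e\Xi=\rho$, and hence it is invariant under $e$ and under the external little groups.

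\paragraph{Separate R-symmetries.}
Fix a generic point of $X_L\times X_R$, and regard $\chi$ as an element of $\bigwedge(M_L\otimes\CC^4)\otimes\bigwedge(M_R\otimes\CC^4)$. It is annihilated by the diagonal $sl(4)$, and this is true at \emph{every} point of the fiber. We can move along the fiber by a null rotation of the $\l$'s in $L$ that fixes $\l_P$. This conjugates the action on the first factor by a non-scalar matrix $\gamma$.

Thus $\chi$ is annihilated by $(\xi,\xi)$ and $(\gamma\xi\gamma^{-1},\xi)$ for all $\xi\in sl(4)$. The Lie algebra they generate meets $sl(4)\oplus0$ in a nonzero ideal, so it is all of $sl(4)\oplus sl(4)$. By \eqref{Ek}, $\Xi$ takes values in the sum of the $E_{k_L}\otimes E_{k_R}$ with $k_L+k_R=k+1$.

\paragraph{Closedness and poles of the factors.}
By \eqref{prim}, $\theta_L\wedge d\Xi=d\theta_L\wedge\Xi=0$, so $d\Xi=\vartheta\wedge\iota_e d\Xi$. But $\iota_ed\Xi={\cal L}_e\Xi-d\rho=0$, so $\Xi$ is closed. It has a definite degree along each factor, so it is closed along each separately. The same holds for each term $\Xi_{I,k_L}$, because the $E_k$ with different $k$ are independent.

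The appendix shows that $\Xi$ has at most simple poles on the physical divisors of $X_L$ and $X_R$, and no others. By the K\"unneth formula for global sections, each $\Xi_{I,k_L}$ is a finite sum of products of forms with such poles. If we take the factors on each side to be linearly independent, they are closed and invariant under the external little groups. They are then invariant under the internal one too, since the diagonal subgroup of $T$ acts trivially on a flag variety. This proves \eqref{fact}.

\paragraph{Consecutive residues.}
Suppose that $I$ and $I\cup b$ are both multi-particle channels. Then
\begin{equation}\label{comp}
\big(1\otimes\Res_{\ab{b\Pb}}\big)\,\Xi_I=\pm\big(\Res_{\ab{bP}}\otimes1\big)\,\Xi_{I\cup b}\,,
\end{equation}
and likewise with square brackets. Both sides are forms on $X_L\times X_{R'}$, where $R'=(I\cup b)^c\cup\{\Pb\}$.

Indeed, on $s_I=0$ we have $s_{I\cup b}=\pm\ab{b\Pb}[b\Pb]$. At a generic point of the component $\ab{b\Pb}=0$, the two divisors cross transversally and no other physical divisor is present, by the appendix. A closed form with simple poles is logarithmic there, so its two iterated residues differ by a sign.

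Taking $s_I$ first gives $\pm\iota_e(d\log z\wedge\Xi')$, where $\Xi'$ is the left side of \eqref{comp} and $\l_{\Pb}=z\l_b$. We use $e$ to set $z=1$, which leaves $\pm\Xi'$. The opposite order gives the right side in the same way. Both computations use the same dominant map to $X_L\times X_{R'}$, in which each internal leg carries the spinor $\l_b$. This proves \eqref{comp}.

\subsection{Yang--Mills residues and the MHV case}

We say that a cubic tree has the edge $I$ if one of its internal edges separates $I$ from $I^c$. Let $c|_I\in\cJ_L\otimes\cJ_R$ be the restriction of $c\in\cJ_n$ to such trees. For a pair $I=\{i,j\}$ we regard it as an element of $\cJ_{n-1}$. The standard factorization of tree amplitudes reads
\begin{align}
\Res_{\ab{ij}}\Omega_{n,k}[c]&\propto\Omega_{n-1,k}[c|_{ij}]&&(k\le n-3)\,,\nonumber\\
\Res_{[ij]}\Omega_{n,k}[c]&\propto\Omega_{n-1,k-1}[c|_{ij}]&&(k\ge3)\,,\label{YM}\\
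\Xi_{I,k_L}&\propto(\Omega_{L,k_L}\otimes\Omega_{R,k_R})[c|_I]\,,\nonumber
\end{align}
with nonzero constants that do not depend on $c$. By induction from $n=4$, the first two lines show that $c\mapsto\Omega_{n,k}[c]$ is injective. So $\dim\cY_{n,k}=(n-2)!$.

\paragraph{MHV forms.}
The bundle $E_2$ is spanned by the pullback of a volume form on $G(2,n)$. A closed form of type 2 is therefore pulled back from $G(2,n)$, and its physical poles can only be angle brackets. It follows that $\cS_{n,2}$ consists of the forms
\begin{equation}\label{MHV}
\frac{N(\l)}{\prod_{i<j}\ab{ij}}\,\frac{d^{2n}\l}{{\rm vol}\,GL(2)}\,,
\end{equation}
where $N$ is any $SL(2)$ invariant polynomial of degree $n-3$ in each $\l_i$. For $n=4$ there are two of these, so $\cS_{4,2}=\cY_{4,2}$. For $n\ge6$ they include the product of the Parke--Taylor factors of $(1,2,3)$ and $(4,\ldots,n)$, a double trace familiar from the twistor string~\cite{BW}. It is not in $\cY_{n,2}$, since its residue at $\ab{12}$ has a double pole.

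We will recognize Yang--Mills forms by the following test. For $\Omega\in\cS_{n,2}$, $n\ge5$, and a fixed leg $a$,
\begin{equation}\label{test}
\Res_{\ab{ab}}\Omega\in\cY_{n-1,2}\ \text{ for all } b\quad\Longrightarrow\quad\Omega\in\cY_{n,2}\,.
\end{equation}
To prove it, fix another leg $a'$. Among the brackets $\ab{ab'}$ with $b'\ne a'$, the form $\Omega_{n,2}(a,b,\sigma,a')$ has a pole only at $\ab{ab}$, with residue $\pm\Omega_{n-1,2}(P,\sigma,a')$. By subtracting such forms we can remove all these poles from $\Omega$. The coefficient of the remainder has degree $-2$ in $\l_a$ and at most one simple pole in $\l_a$, so it vanishes.

\section{Forms with only two-particle poles}\label{sec4}

In this section we prove that
\begin{equation}\label{van}
\Omega\in\cS_{n,k}\,,\quad 3\le k\le n-3\,,\quad\text{no multi-particle poles}\quad\Longrightarrow\quad\Omega=0\,.
\end{equation}
The plan is to take two residues, after which momentum conservation can be solved without disturbing the poles, and then to count weights.

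Suppose $\Omega\neq0$. A flag variety has no holomorphic forms of positive degree, so $\Omega$ has a pole. By parity we may assume it is a square bracket. Let $\Omega_1\ne0$ be the residue there, of type $k-1$, and call the merged leg $Q$. By the conjugate of \eqref{orders}, its possible poles are $[Qb]$, of some order, and simple poles at $\ab{bb'}$ and $[bb']$, where $b,b'\ne Q$.

\paragraph{One merged leg.}
We first show that some $[bb']$ must occur. Fix $\lt_Q=(0,1)$ and write $\lt_b=(x_b,y_b)$. Momentum conservation imposes $\sum_b\l_bx_b=0$ and gives $\l_Q=-\sum_b\l_by_b$, leaving the $y_b$ free. The functions $\ab{bb'}$ and $[Qb]=\pm x_b$ do not involve $y$. If these were the only poles, $\Omega_1$ would be polynomial in $y$ and $dy$.

The rescaling $y\to ty$ combines the little group of $Q$ with an element of $GL(2)$, so it preserves $\Omega_1$. Then $\Omega_1$ could contain neither $y$ nor $dy$. But it is annihilated by $\theta^{\alpha2}=\sum_b\l_b^\alpha\,dy_b$, so it would vanish.

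Hence $\Omega_1$ has a pole at some $[bb']$. It is then not of type 2, so $k\ge4$ and $n-1\ge6$. We take this residue too, and call the new merged leg $Q'$. The result $\Omega_2\neq0$ has $m=n-2\ge5$ legs and type $k-2\le m-3$. Applying \eqref{orders} again, its only possible poles are square brackets, of some order, and simple poles at $\ab{bb'}$. From now on $b,b'\ne Q,Q'$.

\paragraph{Two merged legs.}
Fix $\lt_Q=(1,0)$ and $\lt_{Q'}=(0,1)$, and solve momentum conservation for $\l_Q$ and $\l_{Q'}$. The spinors $\l_b,\lt_b$ are now free variables, and every denominator of $\Omega_2$ is homogeneous in each of them. We can therefore write $\Omega_2$ as a finite sum $\sum_w\Omega_w$, where $\Omega_w$ has weight $w_b$ under rescaling $\lt_b$ together with $d\lt_b$. By little-group invariance it also has weight $w_b$ under rescaling $\l_b$ together with $d\l_b$. Invariance under the overall scaling of the $\l$'s gives $\sum_bw_b=0$.

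Suppose that $\Omega_w\ne0$ and $w_b<0$. Its coefficients have negative degree in $\l_b$, so it has a pole at some $\ab{bb'}$. Its polar part there is the weight-$w$ component of the polar part of $\Omega_2$. By \eqref{col}, the latter has no pole at any square bracket containing $b$. It is thus polynomial in $\lt_b$ and has no component with $w_b<0$. This is a contradiction.

So all $w_b\ge0$, and since they sum to zero they all vanish. In other words, $\Omega_2$ is invariant under independent rescalings $\lt_b\to t_b\lt_b$. In our gauge $\theta=\sum_b\l_b\,d\lt_b$. Rescaling the equation $\theta\wedge\Omega_2=0$ gives $\sum_bt_b\,\l_b\,d\lt_b\wedge\Omega_2=0$ for all $t_b$.

Hence $\Omega_2$ is divisible by every $d\lt_b^{\ad}$. There are $2m-4$ of these, so $\Omega_2$ is proportional to $\bigwedge_b(d\lt_b)^2$, which has type $m-2$. This contradicts $k-2\le m-3$ and proves \eqref{van}.

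\section{From locality to Yang--Mills theory}\label{sec5}

We prove part (i) of the theorem by induction on $n$. Let $\Omega\in\cS_{n,k}$ with $3\le k\le n-3$. By \eqref{van}, it is enough to find an element of $\cY_{n,k}$ with the same multi-particle residues.

\paragraph{The factors are Yang--Mills forms.}
We claim that $\Xi_{I,k_L}\in\cY_{L,k_L}\otimes\cY_{R,k_R}$. It suffices to treat the left factors, since the right factors are left factors for $I^c$. If $3\le k_L\le|L|-3$, the claim is the induction hypothesis.

For $k_L=2$ we use a second induction, on $|I|$. The case $|I|=3$ is $\cS_{4,2}=\cY_{4,2}$. For $|I|\ge4$, eq.~\eqref{comp} shows that the residue at $\ab{bP}$ of a left factor of $\Xi_{I,2}$ is a combination of left factors of $\Xi_{I\setminus b,2}$. These are Yang--Mills forms, so \eqref{test} applies with $a=P$. The case $k_L=|L|-2$ is the parity conjugate. This is the step that excludes double traces from the factors.

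Each $\Xi_{I,k_L}$ now defines $c_{I,k_L}\in\cJ_L\otimes\cJ_R$, a function on trees with the edge $I$. We normalize it so that it equals $c|_I$ when $\Omega=\Omega_{n,k}[c]$.

\paragraph{The color factors agree.}
By \eqref{YM}, the angle and square versions of \eqref{comp} say that on trees with both edges $I$ and $I\cup b$
\begin{equation}\label{steps}
c_{I,k_L}=c_{I\cup b,\,k_L}\,,\qquad c_{I,k_L}=c_{I\cup b,\,k_L+1}\,,
\end{equation}
whenever both sides label terms of \eqref{fact}. The constants of proportionality do not depend on $\Omega$, and taking $\Omega=\Omega_{n,k}[c]$ shows that they equal one.

Fix a half-ladder, and read its edges $I$ from one end. The allowed pairs $(I,k_L)$ correspond to the lattice points
\begin{equation}
(k_L-1,\ |I|-k_L)\ \in\ [1,k-2]\times[1,n-k-2]\,,
\end{equation}
and \eqref{steps} links nearest neighbors. The rectangle is connected, so all the $c_{I,k_L}$ agree on this half-ladder.

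An element of $\cJ_L\otimes\cJ_R$ is determined by the half-ladders with the edge $I$. Therefore $c_I:=c_{I,k_L}$ is independent of $k_L$. If a tree has multi-particle edges $I\subset I'$, we expand the part between them in half-ladders. Both $c_I$ and $c_{I'}$ respect this expansion, and \eqref{steps} shows that they agree on each term. Any two edges of a tree are nested up to complements. So we obtain a single value $c(G)$ for each tree $G$ with a multi-particle edge.

\paragraph{Two-particle edges for NMHV.}
By parity we may assume $k\le n-k$. Then either $k=3$, or $k\ge4$ and $n\ge8$. For $k=3$ we also need the two-particle edges. In this case $\Res_{[ij]}\Omega$ has type 2, and its angle poles are simple by the conjugate of \eqref{orders}. It therefore lies in $\cS_{n-1,2}$.

Given $b$, choose $c'\in\cJ_n$ with $c'|_{ijb}=c_{ijb}$, which is possible by prescribing $c'$ on half-ladders. Then $\Omega-\Omega_{n,3}[c']$ has no pole at $s_{ijb}$, so its residue at $[ij]$ has no pole at $\ab{Pb}$. Hence $\Res_{\ab{Pb}}\Res_{[ij]}\Omega$ is the Yang--Mills form determined by $c_{ijb}$.

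By \eqref{test}, $\Res_{[ij]}\Omega$ is itself a Yang--Mills form. It defines a function $c_{ij}$ that agrees with $c_{ijb}$ on trees with both edges. The half-ladder argument above then extends to two-particle edges.

Call an edge \emph{good} if it is multi-particle, or if it is two-particle and $k=3$. We now have a value $c(G)$ for every tree with a good edge $I$, and it obeys the Jacobi identity on each side of $I$.

\paragraph{Subtraction.}
Every half-ladder $(1,\sigma,n)$ has a good edge. We subtract $\sum_\sigma c(1,\sigma,n)\,\Omega_{n,k}(1,\sigma,n)$ from $\Omega$, so that $c$ vanishes on all of them. Then $c_I=0$ for every good $I$ that separates $1$ from $n$, because these half-ladders determine $c_I$.

Now let $I$ be good, with $1,n\notin I$. Expand the side $I$ in half-ladders that start at the internal leg. The resulting trees have a good edge $I_0\subset I$, with $|I_0|=2$ if $k=3$ and $|I_0|=3$ if $k\ge4$. Next expand the other side of $I_0$ in half-ladders from $1$ to $n$. Their rungs are the subtree $I_0$ and $n-2-|I_0|$ single legs.

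If $k=3$ there are at least two single legs, and one of them forms a good edge with $1$ or with $n$. If $k\ge4$ there are at least three. Two of them then lie on the same side of $I_0$, which gives a three-particle edge containing $1$ or $n$. In both cases the tree has a good edge separating $1$ from $n$, so $c$ vanishes on it.

Thus $c_I=0$ for every good $I$. The subtracted form has no multi-particle poles, and it vanishes by \eqref{van}. This proves (i).

\subsection{Planar forms and $d\log$ forms}

For (ii) with $3\le k\le n-3$, write $\Omega=\Omega_{n,k}[c]$. If the poles are planar, \eqref{YM} gives $c|_I=0$ whenever $I$ is not a cyclic interval. Every half-ladder $(1,\sigma,n)$ other than $(1,2,\ldots,n)$ has such an edge, so only one term survives. For $k=2$, planarity reduces \eqref{MHV} to a polynomial of degree zero divided by $\ab{12}\cdots\ab{n1}$. Parity covers $k=n-2$.

For (iii) only $k=2$ needs an argument. Restricting to a generic rational section of $X_n\to G(2,n)$ shows that $\Omega$ is a combination of $d\log$ forms on $G(2,n)$. A residue of such a combination is again of this kind. Taking the residue at $\ab{ab}$ and then at $z=0$ in \eqref{col}, we see that $\Res_{\ab{ab}}\Omega$ is a combination of $d\log$ forms on $G(2,n-1)$. Its poles are therefore simple, and they lie on angle brackets by \eqref{MHV}. Induction on $n$ and \eqref{test} complete the proof.

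None of the three analytic hypotheses in (ii) can be dropped. Multiplying the MHV form by $\ab{13}\ab{24}/(\ab{12}\ab{34})$ keeps it closed with planar poles, but makes two of them double. For $n\ge5$, multiplying it by $[13][24]/([12][34])$ keeps the poles simple and planar, but destroys closedness. A single six-point NMHV BCFW term is closed with simple poles, but some of them are not physical.

\section{Outlook}\label{sec6}

We have characterized the tree forms of ${\cal N}=4$ SYM without reference to a triangulation, a worldsheet or a recursion relation. The results are as follows.
\begin{itemize}
\item The residue of a closed form in $\cS_{n,k}$ at a multi-particle pole factorizes into forms of the same kind.
\item With planar poles, the only solution is the tree amplitude. Its $d\log$ property~\cite{HZ} and its dual superconformal symmetry~\cite{DHKS,BHT} are thus consequences of ordinary superconformal symmetry and simple planar poles.
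\item With poles in all channels, the solutions outside the two extreme sectors are the Yang--Mills amplitudes with arbitrary color factors obeying the Jacobi identity. Among $d\log$ forms this holds in every sector.
\end{itemize}

\paragraph{Geometry.}
The $d\log$ forms of Grassmannian cells constructed in~\cite{HZ} are closed, $T$-invariant and of type $k$. To identify a sum of them with the amplitude, it is now enough to check that all poles other than the planar ones cancel and to fix one normalization. It would be interesting to find a cohomological reason why a single such form exists, since our proof takes existence from field theory.

\paragraph{Loops and other theories.}
Our argument is confined to tree level and to simple poles. With higher-order poles one expects conformal supergravity~\cite{BW} to enter the classification. For loop integrands one would first need the analog of $E_k$ in the presence of loop momenta. With less supersymmetry we lose the $SL(4)$ argument behind \eqref{symbol}, and we do not know whether conformal symmetry can take its place.

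\appendix
\section{Physical divisors and poles of residues}

\paragraph{Irreducibility.}
For $n\ge5$, an effective divisor on $X_n$ has a non-negative bidegree in the Pl\"ucker coordinates of $\L$ and $\Lt$. The brackets have bidegrees $(1,0)$ and $(0,1)$, so they define reduced irreducible divisors. The invariant $s_I$ has bidegree $(1,1)$. If it factorized, each factor would be preserved up to scale by the connected group $GL(I)\times GL(I^c)$. But $\bigwedge^2\CC^n$ has no such vector when $|I|,|I^c|\ge3$. Different channels give different divisors, since their stabilizers in $GL(n)$ differ.

\paragraph{Poles of two-particle residues.}
Let $n\ge6$. On $\ab{ij}=0$, the brackets $\ab{ib}$ and $\ab{jb}$ become multiples of $\ab{Pb}$, and $s_{ijb}$ becomes $\pm\ab{Pb}[Pb]$. The other invariants that do not separate $i$ from $j$, apart from $[ij]$, become the corresponding invariants of $X_{n-1}$. There remain $[ij]$, $[ib]$, $[jb]$ and
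\begin{equation*}
s_{J\cup j}=s_J\pm z\,\langle P|p_J|j]\,,\qquad i,j\notin J\,,\quad 2\le|J|\le n-4\,.
\end{equation*}
These are affine functions of the fiber coordinate $\lt_j$. They are non-constant unless $\lt_P=0$, $\lt_b=0$ or $\langle P|p_J=0$. Each of these conditions has codimension at least two in $X_{n-1}$, the last because it implies $s_J=s_{J\cup P}=0$. So none of these functions vanishes identically over a divisor of $X_{n-1}$.

Since the residue is a pullback, its order along such a divisor can be read off at a generic point above it. This gives \eqref{orders} and the statements around it.

\paragraph{Poles of multi-particle residues.}
On $Y$, the invariants labeled by proper subsets of $I$ become the corresponding invariants of $L$. For $|I|\ge4$ they include $s_{I\setminus b}=\pm\ab{bP}[bP]$. For $I=\{i,j,b\}$, the bracket $[ij]$ cuts out $\ab{bP}=0$ in $G(2,4)$. In either case their product vanishes exactly once on each physical divisor of $X_L$, and on no other divisor. The same holds for $I^c$ and $X_R$.

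Every remaining physical invariant divides some $s_J=\det(K+K')$, where $K=p_{J\cap I}$, $K'=p_{J\cap I^c}$, and both intersections are non-empty proper subsets. Take $\l_P,\lt_P\propto(1,0)$, and move along the fiber of $Y\to X_L\times X_R$ by null rotations of $L$ with parameters $\tau,\tilde\tau$. Then $s_J$ changes by
\begin{equation*}
\tau\tilde\tau\,K^{22}K'^{22}+\tau\,(K^{21}K'^{22}-K^{22}K'^{21})+\tilde\tau\,(K^{12}K'^{22}-K^{22}K'^{12})\,.
\end{equation*}
At a generic point of $X_R$ we have $K'^{22}\propto\langle\Pb|K'|\Pb]\neq0$. So $s_J$ is non-constant along the fiber unless $K\propto p_P$.

This condition has codimension at least two in $X_L$. If $J\cap I$ or $I\setminus J$ is a single leg $i$, it implies $\ab{iP}=[iP]=0$. Otherwise it implies $s_{J\cap I}=s_{I\setminus J}=0$, and these are different channels of $L$. Hence $s_J$ does not vanish identically over any divisor of the form $Z\times X_R$, nor, by symmetry, over any $X_L\times Z$.

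It is also non-constant on the generic fiber, so every component of its zero set that is not of this form maps dominantly to $X_L\times X_R$. A pulled-back form has no pole along such a component. The poles of $\Xi_I$ therefore come only from subsets of $I$ and of $I^c$, and they are simple and physical.

\end{document}
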